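\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{schauder}{Schauder Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}[2]{\Omega^{(#1)}_{[0,#2]}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent(\textbf{#1})}

\title{A Short Proof of Small-Time Well-Posedness\\ for Nonlocal Fully Nonlinear Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time-inconsistent stochastic differential games lead to fully nonlinear parabolic systems with two time variables, coupled through the highest-order derivatives on the diagonal. Lei and Pun proved that such systems, of any even order, are uniquely solvable for small time. We prove their theorem, with the same hypotheses and in the same space, by a single contraction. The linearization at the corner of the time triangle is inverted explicitly by solving two classical Cauchy problems. In a H\"older norm rescaled to the size of the triangle, the nonlinear remainder is then controlled by a product estimate. The only PDE result we use is the classical Schauder theorem for local linear systems.
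\end{abstract}

\section{Introduction}

This paper gives a short proof of existence and uniqueness, for small time, for nonlocal fully nonlinear systems of order $2r$,
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
u_s(t,s,y)&=F\big(t,s,y,Ju(t,s,y),Ju(s,s,y)\big),\\
u(t,0,y)&=g(t,y),\qquad 0\le s\le t\le T,\quad y\in\R^d .
\end{aligned}
\right.
\end{equation}
The unknown $u$ takes values in $\R^m$, and $Ju=(\partial_Iu)_{|I|\le 2r}\in\R^n$ lists its spatial derivatives $\partial_I=\partial_{y_{i_1}}\cdots\partial_{y_{i_j}}$ of orders $|I|=j\le2r$. For each value of the parameter $t$ we have an evolution system in $(s,y)$. These systems are coupled through the diagonal term $Ju(s,s,y)$.

The diagonal term appears when a time-inconsistent decision problem is treated as a game between successive selves, following Strotz \cite{Strotz}. In continuous time this gives the extended Hamilton--Jacobi--Bellman (HJB) system of \cite{BKM} and the equilibrium HJB equation of \cite{Yong,WYY}. The well-posedness results in \cite{Yong,WYY} assume an uncontrolled diffusion, so that no highest-order derivative is evaluated on the diagonal. Lei and Pun removed this restriction for small time, first for $m=r=1$ in \cite{LP23} and then for general $m$ and $r$ in \cite{LP24}. The latter result is the main theorem of \cite{LP24} (Section 3.3.1 there), and it is Theorem~\ref{thm:main} below.

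Their proof first builds a theory of nonlocal linear systems with $t$-dependent coefficients. It passes to an equivalent system for $(u,u_t)$, solves it by contraction, and derives a nonlocal Schauder estimate. A second contraction, with term-by-term H\"older estimates of the remainder and of its $t$-derivative, treats \eqref{eq:main}. The quasilinearization proofs in \cite{LPquasi} use the same linear theory and need more regularity. For scalar second-order equations that are also nonlocal in space, \cite{LPeq} obtains the linear theory from an a priori estimate and the method of continuity, and then applies a contraction. Recently L\"u, Ma and Wang \cite{LMW} solved the scalar equilibrium HJB equation with smooth data on every finite horizon. Their argument uses the maximum principle and the Krylov--Safonov estimate, which are not available for general systems of order $2r$.

To explain our approach, write $f^\Delta(t,s,y)=f(s,s,y)$ and consider the linear system
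\begin{equation}\label{eq:frozen}
v_s=A(y)Jv+B(y)(Jv)^\Delta+f,\qquad v|_{s=0}=0 .
\end{equation}
Iterating on the diagonal term need not give a contraction, since that term has full order. However, it does not depend on $t$, so it can be absorbed by a correction that does not depend on $t$ either. We solve, in this order and with zero initial data,
\begin{equation}\label{eq:split}
a_s=AJa+f\quad\text{for each }t,\qquad\qquad
b_s=(A+B)Jb+B(Ja)^\Delta\quad\text{for }b=b(s,y).
\end{equation}
Both problems are classical, and $v=a+b$ solves \eqref{eq:frozen} because $b^\Delta=b$.

We then treat \eqref{eq:main} as a perturbation of \eqref{eq:frozen}, freezing the coefficients at $t=s=0$. On a time triangle of size $\delta$ the error in the coefficients is uniformly small, but its $t$-derivative is not. We therefore rescale the H\"older norm so that $t$-derivatives carry a factor $\delta$. The error becomes small, while products and the map $f\mapsto f^\Delta$ remain bounded with constant one.

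The closest precedent for \eqref{eq:split} is Step 1a in the introduction of \cite{LPeq}. There a linear equation with parameter-independent coefficients is reduced to a decoupled system, as the starting point of the method of continuity. Equations for the diagonal value are also central in \cite{BKM,LMW}. Rescaled H\"older norms are standard, as is contraction around the linearization at the initial datum; for the latter see \cite[Chapter 8]{Lunardi} and \cite{Huang}. Our contribution is to show that the explicit case \eqref{eq:frozen} already suffices for the full nonlinear theorem. The paper is arranged as follows.
\begin{description}
\item[Section \ref{sec:norms}] introduces the spaces and the rescaled norm.
\item[Section \ref{sec:linear}] solves the frozen linear system.
\item[Section \ref{sec:nonlinear}] states the hypotheses and the main theorem.
\item[Section \ref{sec:conclusion}] summarizes the simplification and its scope.
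\end{description}

\section{Well-posedness of the Nonlocal System}

The proofs of the numbered lemmas, proposition and theorem are in Appendix~\ref{app}. Fix $\alpha\in(0,1)$ and put $\beta=\alpha/2r$. Since only small times matter, we assume $0<\delta\le T\le1$. Constants $C$ may change from line to line and never depend on $\delta$. Vectors carry the Euclidean norm, and linear or multilinear maps carry the operator norm.

\subsection{Norms and Banach Spaces}\label{sec:norms}

For a function $\varphi$ on $Q_\tau=[0,\tau]\times\R^d$, let $|\varphi|_\infty$ be its supremum norm and set
\[
\sn{\varphi}=\sup_{(s,y)\ne(s',y')}\frac{|\varphi(s,y)-\varphi(s',y')|}{|s-s'|^\beta+|y-y'|^\alpha},
\qquad |\varphi|^{(\alpha)}=|\varphi|_\infty+\sn\varphi .
\]
The parabolic norm $|\varphi|^{(2r+\alpha)}$ is the sum of $|\varphi_s|^{(\alpha)}$, $|J\varphi|^{(\alpha)}$, and the H\"older seminorms in $s$ of $\partial_I\varphi$ with exponent $(2r+\alpha-|I|)/2r$ for $0<|I|<2r$. These norms are equivalent to those of \cite{LSU,LP24}. We shall use the following form of the Arzel\`a--Ascoli theorem.
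\begin{itemize}
\item[(AA)] A sequence bounded in $|\cdot|^{(2r+\alpha)}$ on $Q_\tau$ has a subsequence that converges locally uniformly, together with the derivatives $\partial_s$ and $J$. The limit obeys the same bound.
\end{itemize}

Let $\Delta[0,\delta]=\{(t,s):0\le s\le t\le\delta\}$. For $l\in\{\alpha,2r+\alpha\}$, the Banach space $\Om{l}{\delta}$ of \cite{LP24} consists of the continuous functions $f$ on $\Delta[0,\delta]\times\R^d$ with
\begin{equation}\label{eq:Omega}
\sup_{0\le t\le\delta}\Big(|f(t,\cdot,\cdot)|^{(l)}+|f_t(t,\cdot,\cdot)|^{(l)}\Big)<\infty,
\end{equation}
where the norms are taken on $Q_t$. Derivatives are pointwise, and one-sided at endpoints. At the corner $t=s=\delta$ we define $f_t$ by continuity in $s$, and on $Q_0$ only spatial derivatives are taken. Functions of fewer variables, such as $g(t,y)$, are regarded as constant in the others.

If $u\in\Om{2r+\alpha}{\delta}$, its difference quotients in $t$ are averages of $u_t$, so they are bounded in $|\cdot|^{(2r+\alpha)}$. By (AA), $\partial_t$ commutes with $\partial_s$ and $J$. In particular $Ju\in\Om{\alpha}{\delta}$.

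For $f\in\Om{\alpha}{\delta}$, let $|f|_\infty$ and $\sn f$ denote the suprema over $t$ of these quantities on the slices $Q_t$, and likewise for $f_t$. Define
\begin{equation}\label{eq:norm}
|f|_\delta=|f|_\infty+\delta^\beta\sn f,\qquad
\|f\|=|f|_\delta+\delta|f_t|_\delta,\qquad
\omega(f)=\delta^\beta\sn f+\delta|f_t|_\delta .
\end{equation}
Thus $\|f\|=|f|_\infty+\omega(f)$. For fixed $\delta$ this norm is equivalent to \eqref{eq:Omega} with $l=\alpha$. It is the unweighted norm of $f(\delta t,\delta s,\delta^{1/2r}y)$ on the unit triangle. The seminorm $\omega$ measures oscillation, and
\begin{equation}\label{eq:shrink}
\omega(f)\le\delta^\beta\big(\sn f+|f_t|_\infty+\sn{f_t}\big).
\end{equation}
Hence $\omega(f)=O(\delta^\beta)$ when a fixed function is restricted to shrinking triangles. We write $f^0(y)=f(0,0,y)$.

\begin{lemma}\label{lem:calc}
If $f,h\in\Om{\alpha}{\delta}$, then $fh$, $f^\Delta$ and $f^0$ belong to $\Om{\alpha}{\delta}$, and
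\begin{enumerate}
\item[(i)] $\|fh\|\le\|f\|\,\|h\|$;
\item[(ii)] $\omega(f^\Delta)\le\omega(f)$ and $\|f^\Delta\|\le\|f\|$;
\item[(iii)] $\|f-f^0\|\le3\,\omega(f)$.
\end{enumerate}
\end{lemma}

\subsection{Nonlocal Linear Systems with Frozen Coefficients}\label{sec:linear}

Write a linear map $A:\R^n\to\R^m$ as $Ap=\sum_{|I|\le2r}A^Ip_I$, with $m\times m$ matrices $A^I$. Given $\lambda>0$, we call $A$ \emph{$\lambda$-elliptic} if
\[
(-1)^{r-1}\sum_{|I|=2r}\xi_{i_1}\cdots\xi_{i_{2r}}\;\eta\cdot A^I\eta\ \ge\ \lambda|\xi|^{2r}|\eta|^2
\qquad\text{for all }\xi\in\R^d,\ \eta\in\R^m .
\]
This implies that $\partial_s-AJ$ is uniformly parabolic in the sense of Petrovskii. The following result on local systems is classical; see \cite[Theorem 4.10]{Solonnikov} or \cite[Chapter VII, Theorem 10.2]{LSU}.

\begin{schauder}
Let $0<\tau\le1$, and let $A(s,y)$ be $\lambda$-elliptic on $Q_\tau$ with $|A|^{(\alpha)}\le M$. If $|\varphi|^{(\alpha)}<\infty$, then the problem
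\[
w_s=AJw+\varphi\ \text{ on }Q_\tau,\qquad w|_{s=0}=0,
\]
has exactly one solution with $|w|^{(2r+\alpha)}<\infty$. It satisfies $|w|^{(2r+\alpha)}\le C|\varphi|^{(\alpha)}$, where $C=C(d,m,r,\alpha,\lambda,M)$.
\end{schauder}

The constant is independent of $\tau$ because $A$ and $\varphi$ extend to $Q_1$, constant in $s$ for $s\ge\tau$, with the same norms. Applying the theorem to the two problems in \eqref{eq:split} gives all the nonlocal linear theory that we need.

\begin{proposition}\label{prop:linear}
Let $A(y)$ and $B(y)$ be bounded and $\alpha$-H\"older, and let $A$ and $A+B$ be $\lambda$-elliptic. For every $f\in\Om{\alpha}{\delta}$, problem \eqref{eq:frozen} has exactly one solution $v=Sf$ in $\Om{2r+\alpha}{\delta}$. The operator $S$ is linear, and
\begin{equation}\label{eq:S}
\|JSf\|\le C\big(\delta^\beta|f|_\infty+\omega(f)\big)\le C\|f\| .
\end{equation}
Here $C$ depends only on $d,m,r,\alpha,\lambda$ and the H\"older norms of $A$ and $B$.
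\end{proposition}

\subsection{Nonlocal Fully Nonlinear Systems}\label{sec:nonlinear}

Let $\mathcal B=B(\overline z,R_0)$ be an open ball in $\R^n\times\R^n$. The nonlinearity $F(t,s,y,z)$ is defined on $\Pi=\Delta[0,T]\times\R^d\times\mathcal B$. We write $z=(p,q)$, where $p$ stands for $Ju(t,s,y)$ and $q$ for $Ju(s,s,y)$. We assume the following.
\begin{enumerate}
\item[(H1)] \textbf{Ellipticity.} The maps $F_p$ and $F_p+F_q$ are $\lambda$-elliptic on $\Pi$.
\item[(H2)] \textbf{Regularity.} There is a constant $K$ such that each of the functions
\[
H\in\{F,\ F_t,\ F_p,\ F_q,\ F_{pt},\ F_{qt},\ F_{pp},\ F_{qp}\}
\]
exists on $\Pi$ and satisfies $|H|\le K$ and
\[
|H(t,s,y,z)-H(t,s',y',z')|\le K\big(|s-s'|^\beta+|y-y'|^\alpha+|z-z'|\big).
\]
\end{enumerate}
These are the ellipticity, H\"older and Lipschitz conditions of \cite[Section 3.3]{LP24}, and the derivatives in (H2) are those marked in its Tables 1 and 2.

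For a function $P(t,s,y)$ such that $(P,P^\Delta)$ takes values in $\mathcal B$, put
\[
H[P](t,s,y)=H\big(t,s,y,P(t,s,y),P(s,s,y)\big).
\]
System \eqref{eq:main} then reads $u_s=F[Ju]$, $u|_{s=0}=g$. As part of the notion of a solution, $(Ju,(Ju)^\Delta)$ must take values in $\mathcal B$.

\begin{lemma}\label{lem:comp}
Assume (H2). Let $P\in\Om{\alpha}{\delta}$ satisfy $\omega(P)\le1$, and let $(P,P^\Delta)$ take values in $\mathcal B$. For each $G\in\{F,F_p,F_q\}$ we have $G[P]\in\Om{\alpha}{\delta}$ and
\[
\omega(G[P])\le6K\big(\delta^\beta+\omega(P)\big).
\]
\end{lemma}

By Lemmas~\ref{lem:calc}(iii) and~\ref{lem:comp}, the coefficients $F_p[P]$ and $F_q[P]$ are close in norm to their values at the corner whenever $\delta$ and $\omega(P)$ are small. Together with Proposition~\ref{prop:linear}, this yields the main result.

\begin{theorem}[Lei and Pun \cite{LP24}]\label{thm:main}
Assume (H1) and (H2). Let $g\in\Om{2r+\alpha}{T}$, and suppose that $(Jg(t,y),Jg(s,y))\in B(\overline z,R_0/2)$ for all $(t,s)\in\Delta[0,T]$ and $y\in\R^d$. Then there is $\delta>0$ such that \eqref{eq:main} has exactly one solution on $\Delta[0,\delta]\times\R^d$ in the space $\Om{2r+\alpha}{\delta}$.
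\end{theorem}

\begin{remark}
Condition \eqref{eq:Omega} does not require $u_t$ to be continuous in $t$, but this holds if $g_t$ and $F_t$ are continuous in $t$. Indeed, $w=u_t(t,\cdot,\cdot)$ solves $w_s=F_p[Ju]Jw+F_t[Ju]$ with $w|_{s=0}=g_t(t,\cdot)$, and the data of this problem are then pointwise continuous in $t$. Continuity of $w$ in $t$ follows from (AA) and uniqueness in the Schauder Theorem.
\end{remark}

\section{Conclusions}\label{sec:conclusion}

Small-time well-posedness of \eqref{eq:main} follows from the splitting \eqref{eq:split} and one contraction in the norm \eqref{eq:norm}. The auxiliary system for $(u,u_t)$, the linear fixed-point argument, and the Schauder theory for nonlocal systems with $t$-dependent coefficients are not needed. Lemmas~\ref{lem:calc} and~\ref{lem:comp} replace the term-by-term estimates of the nonlinear remainder. The splitting also explains the two conditions in (H1): each makes one of the two problems in \eqref{eq:split} parabolic. We have not revisited the other results of \cite{LP24}, on long horizons, weighted spaces and stochastic representations.

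\begin{thebibliography}{99}

\bibitem{BKM} T. Bj\"ork, M. Khapko and A. Murgoci, On time-inconsistent stochastic control in continuous time, \emph{Finance Stoch.} 21 (2017), 331--360.

\bibitem{Huang} H. Huang, The Cauchy problem for fully nonlinear parabolic systems on manifolds, arXiv:1506.05030.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LP23} Q. Lei and C. S. Pun, Nonlocal fully nonlinear parabolic differential equations arising in time-inconsistent problems, \emph{J. Differential Equations} 358 (2023); arXiv:2110.04237.

\bibitem{LP24} Q. Lei and C. S. Pun, Nonlocality, nonlinearity, and time inconsistency in stochastic differential games, \emph{Math. Finance} 34 (2024); arXiv:2112.14409.

\bibitem{LPquasi} Q. Lei and C. S. Pun, Quasilinearization methods for nonlocal fully-nonlinear parabolic systems, arXiv:2201.01137.

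\bibitem{LPeq} Q. Lei and C. S. Pun, On the well-posedness of Hamilton--Jacobi--Bellman equations of the equilibrium type, arXiv:2307.01986.

\bibitem{LMW} Q. L\"u, B. Ma and H. Wang, Global well-posedness of fully nonlinear equilibrium HJB equations, arXiv:2612.24784.

\bibitem{Lunardi} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Solonnikov} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Trudy Mat. Inst. Steklov.} 83 (1965), 3--163.

\bibitem{Strotz} R. H. Strotz, Myopia and inconsistency in dynamic utility maximization, \emph{Rev. Econ. Stud.} 23 (1955), 165--180.

\bibitem{WYY} Q. Wei, J. Yong and Z. Yu, Time-inconsistent recursive stochastic optimal control problems, \emph{SIAM J. Control Optim.} 55 (2017), 4156--4201.

\bibitem{Yong} J. Yong, Time-inconsistent optimal control problems and the equilibrium HJB equation, \emph{Math. Control Relat. Fields} 2 (2012), 271--329.

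\end{thebibliography}

\appendix
\section{Proofs of the Statements}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
(i) The inequality $\sn{fh}\le|f|_\infty\sn h+\sn f|h|_\infty$ gives $|fh|_\delta\le|f|_\delta|h|_\delta$. Apply this to $fh$ and to both terms of $(fh)_t=f_th+fh_t$.

(ii) For $s'\le s$, passing through the point $(s,s',y')$ gives
\[
|f(s,s,y)-f(s',s',y')|\le\sn f\big(|s-s'|^\beta+|y-y'|^\alpha\big)+|f_t|_\infty|s-s'| .
\]
Since $(f^\Delta)_t=0$, we get $\omega(f^\Delta)=\delta^\beta\sn{f^\Delta}\le\delta^\beta\sn f+\delta|f_t|_\infty\le\omega(f)$. Clearly also $|f^\Delta|_\infty\le|f|_\infty$.

(iii) Passing through the point $(t,0,y)$ gives $|f-f^0|_\infty\le\delta^\beta\sn f+\delta|f_t|_\infty\le\omega(f)$. Moreover, $\omega(f-f^0)\le\omega(f)+\omega(f^0)\le2\omega(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Suppose that on each slice $Q_t$ a function $w$ is the solution given by the Schauder Theorem, with coefficient $A$ or $A+B$ and source $\varphi$. Since $Jw$ vanishes at $s=0$, we have $|Jw|_\infty\le\delta^\beta\sn{Jw}$. Hence
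\begin{equation}\label{eq:scaled}
|Jw|_\delta\le2\delta^\beta\sn{Jw}\le C\delta^\beta\big(|\varphi|_\infty+\sn\varphi\big)\le C|\varphi|_\delta .
\end{equation}

\step{Existence} For each $t$, let $a(t,\cdot,\cdot)$ solve the first problem in \eqref{eq:split} on $Q_t$. We claim that $a_t$ exists and solves the same problem with source $f_t$. Fix $0<\tau<\delta$ and $t\in[\tau,\delta]$, and form difference quotients between $t$ and $t'\in[\tau,\delta]$. On $Q_\tau$, the quotients of $a$ solve that problem with the quotients of $f$ as sources. These sources are bounded in $|\cdot|^{(\alpha)}$ and converge pointwise to $f_t$ as $t'\to t$. By the Schauder estimate, (AA) and uniqueness, the quotients of $a$ converge to the solution with source $f_t$. This proves the claim.

It follows that $a\in\Om{2r+\alpha}{\delta}$, and \eqref{eq:scaled}, applied to $a$ and to $a_t$, gives
\[
\|Ja\|\le C\big(\delta^\beta|f|_\infty+\delta^\beta\sn f+\delta|f_t|_\delta\big)=C\big(\delta^\beta|f|_\infty+\omega(f)\big).
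\]
By Lemma~\ref{lem:calc}, $B(Ja)^\Delta$ is a H\"older function of $(s,y)\in Q_\delta$. The second problem in \eqref{eq:split} therefore has a solution $b(s,y)$ on $Q_\delta$, and
\[
\|Jb\|=|Jb|_\delta\le C|B(Ja)^\Delta|_\delta\le C\|Ja\| .
\]
Since $(Jb)^\Delta=Jb$, adding the two equations shows that $v=a+b$ solves \eqref{eq:frozen}. The two bounds give \eqref{eq:S}.

\step{Uniqueness} Let $v\in\Om{2r+\alpha}{\delta}$ solve \eqref{eq:frozen} with $f=0$. Every slice $v(t,\cdot,\cdot)$ solves the classical problem with coefficient $A$ and the same H\"older source $B(Jv)^\Delta$. By classical uniqueness, $v$ does not depend on $t$. Then $v_s=(A+B)Jv$, and classical uniqueness gives $v=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Each $H\in\{G,G_t,G_p\}$ is among the functions in (H2). By Lemma~\ref{lem:calc}(ii),
\[
\delta^\beta\sn{H[P]}\le K\delta^\beta\big(1+\sn P+\sn{P^\Delta}\big)\le K\big(\delta^\beta+2\omega(P)\big),
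\]
and so $|H[P]|_\delta\le4K$. The function $G$ is jointly differentiable in $(t,p)$, because $G_p$ exists and $G_t$ is uniformly Lipschitz in $p$. As $P^\Delta$ does not depend on $t$, the chain rule gives $\partial_t(G[P])=G_t[P]+G_p[P]P_t$. Therefore
\[
\delta\,|\partial_t(G[P])|_\delta\le4K\big(\delta+\delta|P_t|_\delta\big)\le4K\big(\delta^\beta+\omega(P)\big).
\]
Adding this to the first inequality, with $H=G$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on $d,m,r,\alpha,\lambda,K$ and the norm of $g$. Let
\[
A(y)=F_p\big(0,0,y,Jg(0,y),Jg(0,y)\big),\qquad B(y)=F_q\big(0,0,y,Jg(0,y),Jg(0,y)\big).
\]
By (H1) and (H2), these coefficients satisfy the hypotheses of Proposition~\ref{prop:linear}. Let $S$ be the corresponding solution operator.

Call $P\in\Om{\alpha}{\delta}$ \emph{admissible} if $P^0=Jg(0,\cdot)$, $\omega(P)\le1$, and $(P,P^\Delta)$ takes values in $\mathcal B$. The admissible functions form a convex set. For such $P$, define
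\[
N(P)=F[P]-A(P-Jg)-B(P-Jg)^\Delta,\qquad \Phi(P)=Jg+JS\,N(P).
\]
Lemmas~\ref{lem:calc} and~\ref{lem:comp} show that $N(P)\in\Om{\alpha}{\delta}$, so $\Phi$ is well defined. If $\Phi(P)=P$, then $u=g+SN(P)$ lies in $\Om{2r+\alpha}{\delta}$, satisfies $Ju=P$, and solves \eqref{eq:main}. Conversely, let $u\in\Om{2r+\alpha}{\delta}$ be a solution with $\omega(Ju)\le1$. Then $u-g$ solves \eqref{eq:frozen} with $f=N(Ju)$, so $\Phi(Ju)=Ju$ by uniqueness in Proposition~\ref{prop:linear}.

\step{The contraction estimate} Let $P$ and $\widehat P$ be admissible. Put $D=P-\widehat P$ and $P_\theta=\widehat P+\theta D$. Then
\[
N(P)-N(\widehat P)=\int_0^1\Big(\big(F_p[P_\theta]-A\big)D+\big(F_q[P_\theta]-B\big)D^\Delta\Big)\,d\theta .
\]
We have $A=(F_p[P_\theta])^0$ and $B=(F_q[P_\theta])^0$. By Lemmas~\ref{lem:calc}(iii) and~\ref{lem:comp}, the two coefficients in the integrand have norm at most $18K(\delta^\beta+\omega(P_\theta))$. By bounded convergence, $\partial_t$ passes under the integral. Lemma~\ref{lem:calc}(i), (ii) and estimate \eqref{eq:S} now give
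\begin{equation}\label{eq:contraction}
\|\Phi(P)-\Phi(\widehat P)\|\le C\big(\delta^\beta+\omega(P)+\omega(\widehat P)\big)\,\|P-\widehat P\| .
\end{equation}

\step{Existence} By \eqref{eq:shrink}, $\omega(Jg)\le C\delta^\beta$. Take $\delta$ so small that $\omega(Jg)\le1/2$. For $0<\rho\le\min\{1/2,R_0/4\}$, consider the closed set
\[
\mathcal U=\big\{P\in\Om{\alpha}{\delta}:\ P^0=Jg(0,\cdot),\ \|P-Jg\|\le\rho\big\}.
\]
If $P\in\mathcal U$, then $\omega(P)\le\rho+\omega(Jg)\le1$. Moreover, $(P,P^\Delta)$ stays within $2\rho\le R_0/2$ of $(Jg,(Jg)^\Delta)$, and hence inside $\mathcal B$. So $P$ is admissible.

By \eqref{eq:contraction}, $\Phi$ is Lipschitz on $\mathcal U$ with constant $C_1(\delta^\beta+\rho)$, where $C_1$ is independent of $\delta$ and $\rho$. Since $N(Jg)=F[Jg]$, estimate \eqref{eq:S} and Lemma~\ref{lem:comp} give, after enlarging $C_1$,
\[
\|\Phi(Jg)-Jg\|\le C\big(\delta^\beta K+\omega(F[Jg])\big)\le C_1\delta^\beta .
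\]
Choose $\rho$ with $C_1\rho\le1/4$, and then $\delta$ with $C_1\delta^\beta\le\rho/2$. Then $\Phi$ is a $\frac12$-contraction on $\mathcal U$, and $\|\Phi(P)-Jg\|\le\rho$ for all $P\in\mathcal U$. Also $\Phi(P)^0=Jg(0,\cdot)$, because $SN(P)$ vanishes at $s=0$. Thus $\Phi$ maps $\mathcal U$ into itself, and its fixed point gives a solution of \eqref{eq:main}.

\step{Uniqueness} Let $u$ and $\widehat u$ be two solutions in $\Om{2r+\alpha}{\delta_1}$, for some $\delta_1\le T$, and restrict them to $\Delta[0,\delta]$. By \eqref{eq:shrink}, $\omega(Ju)+\omega(J\widehat u)\to0$ as $\delta\to0$. For small $\delta$, both $Ju$ and $J\widehat u$ are therefore fixed points of $\Phi$, and the factor in \eqref{eq:contraction} is less than one. Hence $u=\widehat u$ on a small triangle. This argument does not use the condition involving $R_0/2$, so it applies to any two solutions with a common initial datum.

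Let $\tau\in(0,\delta_1]$ be the largest number such that $u=\widehat u$ on $\Delta[0,\tau]\times\R^d$, and suppose that $\tau<\delta_1$. The diagonal terms of $u$ and $\widehat u$ agree for $s\le\tau$. So for each $t\in[\tau,\delta_1]$, the difference $w=(u-\widehat u)(t,\cdot,\cdot)$ satisfies on $Q_\tau$
\[
w_s=\Big(\int_0^1F_p\big[J\widehat u+\theta J(u-\widehat u)\big](t,\cdot,\cdot)\,d\theta\Big)Jw,\qquad w|_{s=0}=0 .
\]
The coefficient is $\lambda$-elliptic and H\"older, so $w=0$ by the Schauder Theorem. Thus $u=\widehat u$ whenever $s\le\tau$.

The translates $u(\tau+t,\tau+s,y)$ and $\widehat u(\tau+t,\tau+s,y)$ now solve \eqref{eq:main} for the translated nonlinearity, which still satisfies (H1) and (H2). They have the same initial datum $u(\tau+t,\tau,y)\in\Om{2r+\alpha}{\delta_1-\tau}$, so they agree on some triangle $\Delta[0,\varepsilon]$. Hence $u=\widehat u$ on $\Delta[0,\tau+\varepsilon]\times\R^d$, contrary to the choice of $\tau$. Therefore $\tau=\delta_1$.
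\end{proof}

\end{document}
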